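\documentclass[pagesize,pdftex]{scrartcl}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\setkomafont{title}{\normalfont}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\proj}{\mathcal{P}}
\newcommand{\body}{\mathcal{B}}
\newcommand{\tu}{\widetilde{u}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\mean}[1]{\langle#1\rangle}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\e}{e}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{Steady Navier-Stokes flow past a periodic row of bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

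\begin{abstract}
Steady three-dimensional Navier-Stokes flows outside a cylinder, periodic along its axis, are considered. Every such flow with finite Dirichlet integral per period is shown to converge uniformly at infinity, without assumptions on size, symmetry or flux. Flow past a sufficiently sparse row of bodies, with a prescribed non-axial velocity at infinity, is then shown to exist at every Reynolds number.
\end{abstract}

\noindent\textbf{MSC2020:} Primary 35Q30, 76D05, 76D03, 35B40.\\
\noindent\textbf{Keywords:} Navier-Stokes equations, periodic flow, Dirichlet integral, Leray's problem.

\section{Introduction}

The energy method produces solutions to the steady Navier-Stokes system
\begin{align}\label{NS}
\left\{\begin{aligned}
&-\Delta u+u\cdot\nabla u+\nabla p=0 &&\text{in }\Omega,\\
&\Div u=0 &&\text{in }\Omega
\end{aligned}\right.
\end{align}
in an exterior domain $\Omega$ for data of any size. All it says about their behaviour at large distances is that
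\begin{align}\label{Dir}
\int_\Omega\abs{\nabla u}^2<\infty.
\end{align}
Outside a bounded body in $\R^3$ this is enough: by Sobolev's inequality, $u$ has a limit at infinity, and the limit can be prescribed; see \cite{Leray} and \cite[Chapter X]{Galdi}. In the plane, a function satisfying \eqref{Dir} may be unbounded, and both conclusions have to be extracted from the nonlinear equations.

The same difficulty occurs in three dimensions if the obstacle is periodic in one direction, as is an infinite row of spheres, a rope or a corrugated wire. A flow with the same period $L>0$ is defined on a subset of the group
\begin{align*}
G:=\R^2\times\T,\qquad \T:=\R/L\Z.
\end{align*}
We write $(x,z)$ for points of $G$, and $a=(a',a_3)\in\R^2\times\R$ for the transversal and axial parts of a vector. By an \emph{obstacle}, in $G$ or in $\R^3$, we mean the closure $\body$ of a nonempty bounded open set with smooth boundary and connected exterior. Leray's problem consists in solving \eqref{NS}--\eqref{Dir} in $\Omega=G\setminus\body$ together with
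\begin{align}\label{BC}
u=0\ \text{ on }\partial\Omega,\qquad \lim_{\abs{x}\to\infty}u(x,z)=u_\infty\ \text{ uniformly}.
\end{align}
Two questions arise. Does a solution to \eqref{NS}--\eqref{Dir} have a limit at all? Can the limit be prescribed? For plane flows, the known answer to the first question rests on the maximum principle for the scalar vorticity, which vortex stretching destroys.

We answer the first question in full. To this end we split the velocity into its axial mean and an oscillatory part,
\begin{align}\label{split}
u=\proj u+\tu,\qquad \proj u(x):=\frac1L\int_0^L u(x,z)\,\mathrm{d}z.
\end{align}
The mean solves a plane system with a force that is quadratic in $\tu$. We show that, as long as the mean flow is not close to rest, its head pressure and axial velocity are almost constant along a slowly widening stream tube. This requires only integration by parts and is insensitive to the force. With $B^R:=\{x\in\R^2 : \abs{x}>R\}$, the outcome is the following.

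\begin{thm}\label{LimitThm}
Let $(u,p)$ be a smooth solution to \eqref{NS}--\eqref{Dir} in $\Omega=B^{R}\times\T$. There are $u_\infty\in\R^3$, $p_\infty\in\R$ and $c>0$ such that
\begin{align}
&\lim_{\abs{x}\to\infty}\ \sup_{z\in\T}\ \big(\abs{u(x,z)-u_\infty}+\abs{p(x,z)-p_\infty}\big)=0,\label{Limit}\\
&\forall j\geq0\ \exists C>0\ \forall\abs{x}\geq R+1:\quad \abs{\nabla^j\tu(x,z)}\leq C\e^{-c\abs{x}}.\label{ExpDecay}
\end{align}
If $u_\infty'\neq0$, then also
\begin{align}\label{Summ}
\forall q\in(3,\infty):\quad \abs{u-u_\infty}+\abs{p-p_\infty}\in L^q(B^{R+1}\times\T).
\end{align}
\end{thm}

The estimate behind Theorem \ref{LimitThm} also answers the second question in two regimes. In the first one the Reynolds number is unrestricted.

\begin{thm}\label{ExistThm}
Let $a\in\R^3$ with $a'\neq0$.
\begin{enumerate}[(i)]
\item For every obstacle $\body\subset\R^3$ there is an $L_0$ such that, for all periods $L\geq L_0$, problem \eqref{NS}--\eqref{BC} in $G\setminus\body$ has a smooth solution with $u_\infty=a$.
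\item For every period $L$ and every obstacle $\body\subset G$ there is a $\lambda_0>0$ such that, for all $\lambda\in(0,\lambda_0]$, problem \eqref{NS}--\eqref{BC} in $G\setminus\body$ has a smooth solution with $u_\infty=\lambda a$.
\end{enumerate}
\end{thm}

\begin{rem}\label{EnergyRem}
The range $q>3$ in \eqref{Summ} is that of the plane Oseen fundamental solution, and it implies the energy equality. Indeed, let $u$ solve \eqref{NS}--\eqref{BC} with $u_\infty'\neq0$, and let $F$ be the force per unit length on the obstacle. Multiply \eqref{NS} by $u-u_\infty$, cut off in $r<\abs{x}<2r$. By \eqref{Summ} with $q=7/2$, the terms containing the gradient of the cut-off are $O(r^{-1/7})$. Hence, with integrals taken per unit length,
\begin{align}\label{EnergyEq}
\int_\Omega\abs{\nabla u}^2=F\cdot u_\infty.
\end{align}
In the same way, a solution to \eqref{NS}--\eqref{Dir} in all of $G$ is constant if $u_\infty'\neq0$.
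\end{rem}

\begin{rem}
Theorem \ref{ExistThm} does not cover streams parallel to the axis, nor all obstacles in $G$ at all Reynolds numbers. For straight cylinders and $z$-independent flows the latter is Leray's plane problem at large Reynolds number, about which nothing is claimed here.
\end{rem}

For plane flows, the existence of a uniform limit was established by \textsc{Korobkov}, \textsc{Pileckas} and \textsc{Russo} \cite{KPR19,KPR20}, completing work of \textsc{Gilbarg} and \textsc{Weinberger} \cite{GW} and \textsc{Amick} \cite{Amick}. The plane cases of \eqref{Summ} and Theorem \ref{ExistThm}(ii) are due to \textsc{Sazonov} \cite{Sazonov} and to \textsc{Finn} and \textsc{Smith} \cite{FS}, respectively. The earlier results on large periodic flows known to us assume axial symmetry, or bounds or decay for the velocity; see \cite{CPZZ,KTW,BGWX}. Several techniques are borrowed. The use of \eqref{split} on a product of Euclidean space and a torus, with better decay for the oscillatory part, appears in the time-periodic theory of \textsc{Kyed} \cite{Kyed}. Lemma \ref{TubeLem} is a counterpart of the basic velocity estimate of \textsc{Guillod}, \textsc{Korobkov} and \textsc{Ren} \cite{GKR}, and Step~3 of its proof adapts computations from \cite{GW}. The identification of the limit through the energy lost at infinity follows \textsc{Korobkov} and \textsc{Ren} \cite{KR}. Lemma \ref{OscLem} is a Saint-Venant estimate in the manner of \cite{LS,BGWX}, and Lemma \ref{WakeLem} uses the truncation method of \cite{BG}.

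\section{Preliminaries}

The measure on $\T$ is normalized to have mass one, so integrals over subsets of $G$ are per unit length. Discs in $\R^2$ are denoted by $B_r(x_0)$. For $b\in\R^2$ we put $b^\bot:=(-b_2,b_1)$, and $\nabla^\bot:=(-\partial_2,\partial_1)$. The value of $C$ may change from line to line.

For a solution to \eqref{NS} we set
\begin{align*}
(v,w):=\proj u,\quad \omega:=\partial_1v_2-\partial_2v_1,\quad
\Phi:=\proj p+\tfrac12\abs{v}^2,\quad f:=-\proj(\tu\cdot\nabla\tu),
\end{align*}
where $v$ is the transversal and $w$ the axial part. Averaging \eqref{NS} in $z$ gives, away from the obstacle,
\begin{align}\label{Mean}
\nabla\Phi=\nabla^\bot\omega-\omega v^\bot+f',\qquad \Div v=0,\qquad v\cdot\nabla w=\Delta w+f_3.
\end{align}
Testing the first equation with a compactly supported smooth field $X$ yields
\begin{align}\label{Test}
\Big|\int\nabla\Phi\cdot X\dx\Big|\leq C\norm{\omega}_2\big(\norm{\nabla X}_2+\norm{v^\bot\cdot X}_2\big)+\norm{f}_{6/5}\norm{X}_6,
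\end{align}
with norms taken over the support of $X$.

Let $S\subset\R^2$ be an open set satisfying the cone condition with a fixed cone. Poincar\'e's inequality in $z$ and Sobolev's inequality give
\begin{align}\label{OscSob}
\norm{\tu}_{L^q(S\times\T)}\leq C\norm{\nabla\tu}_{L^2(S\times\T)}\quad(2\leq q\leq6),\qquad
\norm{f}_{L^{6/5}(S)}\leq C\norm{\nabla\tu}_{L^2(S\times\T)}^2,
\end{align}
where $C$ depends only on $L$ and the cone.

Fix a smooth nondecreasing $\chi:\R\to[0,1]$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. Put
\begin{align*}
\chi_r(x):=\chi(\abs{x}/r),\qquad \eta_r:=\chi_r-\chi_{2r},\qquad n(x):=\frac{x}{2\pi\abs{x}^2},\qquad
\mean{h}_r:=\int h\,n^\bot\cdot\nabla^\bot\chi_r\dx.
\end{align*}
Thus $\mean{h}_r$ is a weighted mean of $h$ over $r<\abs{x}<2r$. Integration by parts shows
\begin{align}\label{MeanDiff}
\mean{h}_{2r}-\mean{h}_r=\int\eta_r\,n\cdot\nabla h\dx,\qquad \int\eta_r\,n^\bot\cdot\nabla h\dx=0.
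\end{align}
A solenoidal field satisfies $n\cdot\nabla v=\omega n^\bot+n^\bot\cdot\nabla v^\bot$. Therefore
\begin{align}\label{MeanV}
\mean{v}_{2r}-\mean{v}_r=\int\eta_r\,\omega\,n^\bot\dx.
\end{align}

We shall use four classical facts.
\begin{enumerate}[(F1)]
\item Weak $H^1$ solutions to \eqref{NS} in three dimensions are smooth, also up to a smooth boundary on which they vanish. Their interior $C^j$ norms are bounded in terms of their local $H^1$ norms. This remains true, uniformly in $\eps\in[0,1]$, if $\eps(u-a)$ is added to the momentum equation. See \cite[IX.5]{Galdi}.
\item For an obstacle $\body\subset\R^3$ and $a\in\R^3$ there is a solenoidal $V\in C_0^\infty(\R^3)^3$, equal to $a$ near $\body$, such that
\begin{align}\label{Hopf}
\Big|\int(\varphi\cdot\nabla V)\cdot\varphi\Big|\leq\tfrac12\norm{\nabla\varphi}_2^2
\end{align}
for all solenoidal $H^1$ fields $\varphi$ that vanish on $\body$. This is Hopf's extension \cite[IX.4]{Galdi}.
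\item If $v:\R^2\to\R^2$ and $\nabla v\in L^2$, then $\Delta P=\det\nabla v$ has a continuous solution that tends to zero at infinity. This follows by density from Wente's inequality \cite{Wente}.
\item If $\mu\geq0$ is nonincreasing and $\mu(s)\leq(\gamma/(s-t))^{18}\mu(t)^2$ for $s>t\geq t_0$, then $\mu\big(t_0+4\gamma\mu(t_0)^{1/18}\big)=0$; see \cite[Lemme 4.1]{Stampacchia}.
\end{enumerate}

\section{Proof of main theorems}

The proofs rely on Lemmas \ref{TubeLem}--\ref{WakeLem}, which are established afterwards.

\begin{proof}[Proof of Theorem \ref{LimitThm}]
We begin with the transversal velocity. Put $\mathcal{D}(\rho):=\int_{B^\rho\times\T}\abs{\nabla u}^2$ and fix $\delta>0$. Consider annuli as in Lemma \ref{TubeLem}, with an arbitrary center and $r_0\geq\max\{1,(\eps_0\delta)^{-1}\}$, all contained in $B^\rho$. No point lies in more than four of them. By \eqref{OscSob}, the quantities in that lemma satisfy
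\begin{align*}
D\leq4\mathcal{D}(\rho),\qquad E\leq C(\delta,L)\big(\mathcal{D}(\rho)^{1/2}+\mathcal{D}(\rho)\big).
\end{align*}
The lemma thus applies once $\rho$ is large. Taking the origin as center, we infer from \eqref{Rough} that $\mean{v}_{2^k}$ is a Cauchy sequence. Let $v_\infty$ be its limit.

Next take a distant point $x_0$ as center, keep $r_0$ fixed, and choose $K$ with $\abs{x_0}/32<r_K\leq\abs{x_0}/16$. By Poincar\'e's inequality on $\{\abs{x_0}/2<\abs{x}<2\abs{x_0}\}$, the mean of $v$ at radius $r_K$ about $x_0$ tends to $v_\infty$ as $\abs{x_0}\to\infty$. By \eqref{Rough}, the mean at radius $r_0$ is eventually within $5\delta$ of $v_\infty$. Poincar\'e's inequality on $B_{2r_0}(x_0)$ now gives $\limsup\norm{v-v_\infty}_{L^2(B_1(x_0))}\leq5\sqrt{\pi}\,\delta$. Since $\delta$ was arbitrary,
\begin{align}\label{vLimit}
\lim_{\abs{x_0}\to\infty}\norm{v-v_\infty}_{L^2(B_1(x_0))}=0.
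\end{align}

We turn to the axial velocity. Join $B_1(x_0)$ to a fixed disc by a chain of $O(\abs{x_0})$ unit discs with bounded overlap. The inequalities of Poincar\'e, Cauchy-Schwarz and Sobolev give $\norm{u}_{L^4(B_1(x_0)\times\T)}\leq C\abs{x_0}^{1/2}$. Lemma \ref{OscLem} and \eqref{OscSob} then yield $\norm{f}_{L^{6/5}(B^r)}\leq C\e^{-c\sqrt r}$. By Lemma \ref{ScalarLem}, $w$ has a finite uniform limit $w_\infty$.

Put $u_\infty:=(v_\infty,w_\infty)$. In view of \eqref{vLimit} and \eqref{OscSob}, the norm of $u-u_\infty$ in $H^1(B_1(x_0)\times\T)$ tends to zero. By (F1), all derivatives of $u$ are bounded for $\abs{x}\geq R+1$. Interpolation shows that $u-u_\infty$ and its derivatives tend to zero uniformly. Lemma \ref{OscLem} now applies with $\beta=0$. The local inequality
$\norm{\nabla^j\tu}_\infty\leq C\norm{\tu}_2^{1/2}\norm{\tu}_{H^{2j+4}}^{1/2}$
then gives \eqref{ExpDecay}. In particular, $f$ and its derivatives decay exponentially. So does $p-\proj p$, because $\partial_zp$ equals the oscillatory part of $\Delta u_3-u\cdot\nabla u_3$.

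The mean pressure satisfies $\Delta\proj p=2\det\nabla v+\Div f'$. Cut off $v$ and $f$ near $\abs{x}=R$. By (F3) and the decay of $f$, this equation has, for large $\abs{x}$, a solution that tends to zero. Its difference from $\proj p$ is harmonic, and is $o(\abs{x})$ since $\nabla p\to0$. Consequently,
\begin{align*}
\proj p=\alpha\log\abs{x}+p_\infty+o(1)
\end{align*}
for some constants $\alpha$ and $p_\infty$. By \eqref{MeanDiff} and \eqref{Test} with $X=\eta_rn$, we have $\mean{\Phi}_{2r}-\mean{\Phi}_r\to0$. Hence $\alpha=0$, and \eqref{Limit} follows.

Finally, let $v_\infty\neq0$. After a rotation, $v_\infty=(\lambda,0)$ with $\lambda>0$. Put $\Phi_\infty:=p_\infty+\lambda^2/2$. From \eqref{Mean} we compute
\begin{align*}
v\cdot\nabla\Phi-\Delta\Phi=-\omega^2+f'\cdot v-\Div f'\in L^1(B^{R+1}).
\end{align*}
For a large fixed $r$, Lemma \ref{WakeLem} therefore shows that $\chi_r(\Phi-\Phi_\infty)$ and $\chi_r(w-w_\infty)$ belong to $L^q(\R^2)$ for all $q>3$. Let $W:=v_1-iv_2$, and let $\partial,\bar\partial$ be the Wirtinger derivatives. Since $\bar\partial W^2=-i\omega W$, the first equation in \eqref{Mean} reads $\bar\partial W^2=-2\partial(\Phi+i\omega)+f_1-if_2$. Thus
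\begin{align*}
\bar\partial\big[\chi_r(W^2-\lambda^2)\big]=-2\partial\big[\chi_r(\Phi-\Phi_\infty+i\omega)\big]+g\quad\text{in }\R^2,
\end{align*}
with $g$ smooth and exponentially decaying. The bracket on the right lies in $L^q$, as $\chi_r\omega\in L^2\cap L^\infty$. The Beurling transform $\partial\bar\partial^{-1}$ is bounded on $L^q$, and the Cauchy transform of $g$ is $O((1+\abs{x})^{-1})$. Hence $\chi_r(W^2-\lambda^2)$ differs from an $L^q$ function by an entire function. The means of the latter over unit discs tend to zero at infinity, so it vanishes. As $W+\lambda\to2\lambda$, we obtain $v-v_\infty\in L^q$, and then $\proj p-p_\infty\in L^q$. Together with the decay of the oscillatory parts, this proves \eqref{Summ}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ExistThm}]
In case (ii) we rename $\lambda a$ as $a$, so that $\abs{a}$ is small and $\abs{a}/\abs{a'}$ is fixed. Call a solenoidal field $V\in C_0^\infty(G)^3$ a \emph{carrier} of $b\in\R^3$ if $V=b$ near $\body$. The force $F$ exerted by a solution to \eqref{NS} that vanishes on $\partial\Omega$ satisfies
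\begin{align}\label{Force}
F\cdot b=-\int_\Omega\nabla u:\nabla V+(u\cdot\nabla u)\cdot V
\end{align}
for every carrier $V$ of $b$. If $\kappa\in C_0^\infty(\R^2)$ equals one near the projection of $\body$, then
\begin{align}\label{Carrier}
\big(-\nabla^\bot(\kappa\,b'^\bot\cdot x),\ \kappa b_3\big)
\end{align}
is such a carrier.

We fix a carrier $V$ of $a$ that satisfies \eqref{Hopf}. In case (i) we take it from (F2), independently of the large period $L$. In case (ii) we use \eqref{Carrier} with a fixed $\kappa$; then \eqref{Hopf} holds for small $\abs{a}$ by Poincar\'e's inequality. For $\eps\in(0,1)$ consider
\begin{align}\label{Damped}
-\Delta u_\eps+u_\eps\cdot\nabla u_\eps+\eps(u_\eps-a)+\nabla p_\eps=0,\qquad u_\eps=a-V+\varphi,
\end{align}
with $\varphi$ in the $H^1$-closure of the solenoidal test fields in $\Omega$. Testing with $\varphi$ and using \eqref{Hopf} gives
\begin{align*}
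\tfrac12\norm{\nabla\varphi}_2^2+\eps\norm{\varphi}_2^2\leq\int_\Omega\nabla V:\nabla\varphi+\big((a-V)\cdot\nabla V+\eps V\big)\cdot\varphi.
\end{align*}
With Poincar\'e's inequality on a fixed neighbourhood of $\body$, this is an a priori estimate, and Galerkin's method yields a solution. Uniformly in $\eps$, it satisfies $\norm{\nabla u_\eps}_2^2\leq C/L$ in case (i), with $C$ independent of $L$, and $\norm{\nabla u_\eps}_2\leq C\abs{a}$ in case (ii).

Along a sequence $\eps\to0$, the fields $u_\eps$ converge to a solution $u$ to \eqref{NS}--\eqref{Dir} that vanishes on $\partial\Omega$. The convergence is weak in $H^1$ on bounded sets and, by (F1), smooth in the interior. Let $F$ be the force exerted by $u$, and $u_\infty$ the limit from Theorem \ref{LimitThm}. We have to show $u_\infty=a$.

Since $H^1\subset L^4$, the field $\varphi=u_\eps-a+V$ is an admissible test field in \eqref{Damped}. Together with \eqref{Force}, this gives
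\begin{align}\label{DampedEnergy}
\lim_{\eps\to0}\big(\norm{\nabla u_\eps}_2^2+\eps\norm{u_\eps-a}_2^2\big)=F\cdot a.
\end{align}

The force is small. In case (i), formula \eqref{Force} with carriers independent of $L$ gives $\abs{F}\leq C/L$. In case (ii), use \eqref{Carrier} with $\abs{b}=1$ and $\kappa(x)=1-\chi(\log\abs{x}/\log\rho)$ for large $\rho$. The gradient of this carrier has $L^2$ norm at most $C(\log\rho)^{-1/2}$. Hence
$\abs{F}\leq C\abs{a}(\log\rho)^{-1/2}+C(\rho)\abs{a}^2$,
and so $\abs{F}=o(\abs{a})$. In both cases we may therefore assume
\begin{align}\label{SmallForce}
\abs{F}\,\abs{a}\leq\eps_1\abs{a'}^2,\qquad \eps_1:=\min\big\{(\eps_0/32)^2,\ (64C_0)^{-1}\big\},
\end{align}
where $\eps_0$ and $C_0$ are the absolute constants from Lemma \ref{TubeLem}. From now on $L$ and $a$ are fixed.

The mean $\proj u_\eps$ solves \eqref{Mean} with $f=-\proj(\tu_\eps\cdot\nabla\tu_\eps)-\eps(\proj u_\eps-a)$. We apply Lemma \ref{TubeLem} to it with $\delta:=\abs{a'}/8$ and a large $r_0$. The number of radii $r_k$ in $[\eps^{-2/3},\eps^{-3/4}]$ tends to infinity. We can thus choose $r_K$ in this interval so that $d_K\to0$ as $\eps\to0$. By \eqref{DampedEnergy},
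\begin{align*}
\abs{\mean{\proj u_\eps}_{r_K}-a}\leq C\eps^{-1/2}r_K^{-1}\to0.
\end{align*}
By \eqref{OscSob}, \eqref{DampedEnergy} and H\"older's inequality, $\phi_k\leq C(r_k^{1/3}+\eps^{1/2}r_k)$. It follows that
\begin{align*}
E\leq C\big(r_0^{-1/5}+\eps^{1/2}r_K^{2/5}\big)\leq C\big(r_0^{-1/5}+\eps^{1/5}\big).
\end{align*}
Weak lower semicontinuity, \eqref{DampedEnergy} and \eqref{SmallForce} give
\begin{align}\label{Lost}
\limsup_{\eps\to0}D\leq4\Big(F\cdot a-\int_{\Omega\cap\{\abs{x}<r_0/2\}}\abs{\nabla u}^2\Big)\leq(\eps_0\delta/2)^2.
\end{align}
The hypotheses of the lemma thus hold for large $r_0$ and small $\eps$.

Let first $\eps\to0$ and then $r_0\to\infty$. In this limit $d_0\to0$ and $\mean{\proj u_\eps}_{r_0}\to u_\infty$. From \eqref{Rough} we get $\abs{u_\infty'-a'}\leq4\delta$, and hence $\abs{u_\infty'}\geq4\delta$. Both \eqref{Sharp} and \eqref{EnergyEq} are therefore available. With \eqref{Lost} and \eqref{SmallForce} they yield
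\begin{align*}
\abs{a-u_\infty}\leq\frac{4C_0}{\delta}\big(F\cdot a-\norm{\nabla u}_2^2\big)
=\frac{32C_0}{\abs{a'}}\,F\cdot(a-u_\infty)\leq\tfrac12\abs{a-u_\infty}.
\end{align*}
We conclude $u_\infty=a$.
\end{proof}

\begin{lem}\label{TubeLem}
There are absolute constants $\eps_0,C_0>0$ with the following property. Let $\delta>0$, $r_k:=2^kr_0$ and $A_k:=\{r_k/2<\abs{x}<8r_k\}$ for $0\leq k\leq K$. Let $(v,w,\Phi,f)$ be a smooth solution to \eqref{Mean} on the closure of $\bigcup_kA_k$. Put
\begin{align*}
&d_k:=\int_{A_k}\abs{\nabla v}^2+\abs{\nabla w}^2\dx,\qquad \phi_k:=r_k^{1/3}\norm{f}_{L^{6/5}(A_k)},\\
&E_k:=d_k^{1/2}(\delta r_k)^{-1/5}+\phi_k(\delta r_k)^{-3/5},\qquad D:=\sum_{k=0}^Kd_k,\qquad E:=\sum_{k=0}^KE_k.
\end{align*}
If $\delta r_0\geq1/\eps_0$ and $D^{1/2}+E\leq\eps_0\delta$, then
\begin{align}\label{Rough}
\abs{\mean{v}_{r_K}-\mean{v}_{r_0}}\leq4\delta.
\end{align}
If in addition $\abs{\mean{v}_{r_0}}\geq\delta$, then
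\begin{align}\label{Sharp}
\abs{\mean{(v,w)}_{r_K}-\mean{(v,w)}_{r_0}}\leq C_0\,\Theta,\qquad \Theta:=d_0^{1/2}+d_K^{1/2}+D/\delta+E.
\end{align}
\end{lem}

\begin{proof}
All constants $C$ in this proof are absolute and independent of $\eps_0\leq1$, which is chosen last. Put $U_k:=\mean{v}_{r_k}$. The Sobolev-Poincar\'e inequality gives
\begin{align}\label{Poinc}
\norm{v-U_k}_{L^q(A_k)}\leq Cr_k^{2/q}d_k^{1/2}\quad(1\leq q\leq6),\qquad \abs{U_{k+1}-U_k}\leq Cd_k^{1/2}.
\end{align}

Estimate \eqref{Rough} follows from \eqref{Sharp}. It is obvious if $\abs{U_k}<\delta$ for all $k$. Otherwise, let $j$ be the first index with $\abs{U_j}\geq\delta$. Starting \eqref{Sharp} at $r_j$ gives $\abs{U_K-U_j}\leq4C_0\eps_0\delta\leq\delta$. This settles the case $j=0$. If $j>0$, we use in addition $\abs{U_0}<\delta$ and $\abs{U_j}\leq2\delta$.

We prove \eqref{Sharp} by induction on $K$, the case $K=0$ being trivial. Let $m:=\abs{U_0}\geq\delta$. By the induction hypothesis and \eqref{Poinc},
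\begin{align*}
m/2\leq\abs{U_k}\leq2m,\qquad \norm{v}_{L^q(A_k)}\leq Cmr_k^{2/q}\qquad(0\leq k\leq K,\ 1\leq q\leq6).
\end{align*}
Put $e_k:=U_k/\abs{U_k}$, $N_k:=mr_k\geq\delta r_k$ and $\Psi_k:=N_k^{3/5}$. Note that $\abs{e_{k+1}-e_k}\leq C\eps_0$ and $\Psi_k\leq\eps_0^{2/5}N_k$.

\emph{Step 1: the stream tube.}
On the half-annulus $H_k:=\{x\in A_k : x\cdot e_k>0\}$ there is a function $\psi_k$ with $\nabla\psi_k=v^\bot$, so that $\Delta\psi_k=-\omega$. By Morrey's inequality and \eqref{Poinc},
\begin{align}\label{Flat}
\forall x,y\in H_k:\quad \big|\psi_k(x)-\psi_k(y)-\abs{U_k}(x-y)\cdot e_k^\bot\big|\leq C\eps_0mr_k.
\end{align}
We choose points $y_k\in H_k$ with $\abs{y_k}=r_k$ and $\abs{y_k\cdot e_k^\bot}\leq r_k/10$, and normalize $\psi_k(y_k)=0$. Start with $y_0:=r_0e_0$. Given $y_k$, estimate \eqref{Flat} shows that $\psi_k$ has a zero $y_{k+1}\in H_k$ with $\abs{y_{k+1}}=2r_k$, and that $\abs{y_{k+1}\cdot e_k^\bot}\leq r_k/10+C\eps_0r_k$. As $r_{k+1}=2r_k$, this point has the required properties.

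Let $A_k^*:=\{r_k\leq\abs{x}\leq4r_k\}$ and
\begin{align*}
T_k:=\{x\in H_k\cap A_k^* : \abs{\psi_k(x)}<4\Psi_k\}.
\end{align*}
By \eqref{Flat}, we have $\pm\psi_k\geq4\Psi_k$ wherever $\pm x\cdot e_k^\bot\geq r_k/5$. Hence there is a nonnegative $\kappa\in C_0^\infty(H_k)$ with $\kappa=1$ on $T_k$ and $\abs{\nabla\kappa}\leq C/r_k$. Let $\tau$ be the truncation of $\psi_k$ at the levels $\pm4\Psi_k$. Then
\begin{align}\label{TubeEnergy}
\int_{T_k}\abs{v}^2\dx\leq\int\kappa\nabla\tau\cdot\nabla\psi_k\dx=\int\tau\,(\kappa\omega-\nabla\kappa\cdot v^\bot)\dx\leq C\Psi_kN_k=CN_k^{8/5}.
\end{align}
Since $\frac m2\abs{T_k}^{1/2}\leq\norm{v}_{L^2(T_k)}+\abs{T_k}^{1/4}\norm{v-U_k}_{L^4(A_k)}$, we also obtain
\begin{align}\label{TubeArea}
\abs{T_k}^{1/2}\leq Cr_k\big(N_k^{-1/5}+d_k/m^2\big).
\end{align}

\emph{Step 2: transport along the tube.}
On $H_k\cap A_k^*$ define
\begin{align*}
b_k:=\Psi_k^{-1}\chi'(\psi_k/\Psi_k),\quad
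\xi_k:=\nabla\big[\chi(\psi_k/\Psi_k)\big]=b_kv^\bot,\quad
\sigma_k:=\chi(\psi_k/\Psi_{k+1})-\chi(\psi_k/\Psi_k).
\end{align*}
These vanish outside $T_k$, and we extend them smoothly by zero to $A_k^*$. The field $\xi_k$ is curl-free with circulation one, as is $n^\bot$. Thus $\xi_k-n^\bot=\nabla\zeta_k$ on $A_k^*$, and we can take $\abs{\zeta_k}\leq1$. The functions $\psi_k$ and $\psi_{k+1}$ agree on the connected set $H_k\cap H_{k+1}$, since both vanish at $y_{k+1}$. This set contains the parts of $T_k$ and $T_{k+1}$ in $A_k^*\cap A_{k+1}^*$. Therefore $\xi_{k+1}-\xi_k=\nabla\sigma_k$ on $A_k^*\cap A_{k+1}^*$.

Define the mean of a function $h$ across the tube by
\begin{align*}
J_k(h):=\int h\,\xi_k\cdot\nabla^\bot\chi_{r_k}\dx.
\end{align*}
Integration by parts, with $\xi_k^\bot=-b_kv$, gives
\begin{align}
J_k(h)-\mean{h}_{r_k}&=-\int\nabla h\cdot X_1\dx,\label{J1}\\
J_{k+1}(h)-J_k(h)&=-\int\nabla h\cdot X_2\dx+\int\nabla h\cdot X_3\dx,\label{J2}
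\end{align}
where
\begin{align*}
X_1:=\zeta_k\nabla^\bot\chi_{r_k},\qquad X_2:=\sigma_k\nabla^\bot\chi_{r_{k+1}},\qquad X_3:=\eta_{r_k}b_kv.
\end{align*}
For $i=1,2$ we have $\abs{X_i}\leq C/r_k$ and $\abs{\nabla X_i}\leq Cr_k^{-1}(\abs{v}/\Psi_k+1/r_k)$. Moreover, $\abs{b_k}\leq C/\Psi_k$ and $\abs{\nabla b_k}\leq C\abs{v}/\Psi_k^2$. Consequently, for $i=1,2,3$,
\begin{align*}
\norm{\nabla X_i}_2+m\norm{\nabla(\eta_{r_k}b_k)}_2\leq CmN_k^{-1/5},\qquad
\norm{X_i}_6+m\norm{\eta_{r_k}b_k}_6\leq Cmr_k^{1/3}N_k^{-3/5}.
\end{align*}
Using \eqref{TubeEnergy} for $X_2$, we further have
\begin{align*}
\norm{v^\bot\cdot X_1}_2\leq Cm,\qquad \norm{v^\bot\cdot X_2}_2\leq CmN_k^{-1/5},\qquad v^\bot\cdot X_3=0.
\end{align*}
Inserting these bounds into \eqref{Test}, we deduce from \eqref{J1}--\eqref{J2} that
\begin{align*}
\abs{J_k(\Phi)-\mean{\Phi}_{r_k}}\leq Cm\big(d_k^{1/2}+E_k\big),\qquad \abs{J_{k+1}(\Phi)-J_k(\Phi)}\leq CmE_k.
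\end{align*}
For $h=w$ we estimate the terms with $X_1$ and $X_2$ by the Cauchy-Schwarz inequality and \eqref{TubeArea}. By \eqref{Mean}, the term with $X_3$ equals $\int\eta_{r_k}b_kf_3-\nabla(\eta_{r_k}b_k)\cdot\nabla w\dx$. Hence
\begin{align*}
\abs{J_k(w)-\mean{w}_{r_k}}\leq Cd_k^{1/2},\qquad \abs{J_{k+1}(w)-J_k(w)}\leq C(E_k+d_k/m).
\end{align*}
Summation over $k$ yields
\begin{align}\label{Transport}
\abs{\mean{\Phi}_{r_K}-\mean{\Phi}_{r_0}}\leq Cm\Theta,\qquad \abs{\mean{w}_{r_K}-\mean{w}_{r_0}}\leq C\Theta.
\end{align}

\emph{Step 3: speed and direction.}
By \eqref{MeanV} and \eqref{Poinc},
\begin{align*}
U_k\cdot(U_{k+1}-U_k)&=\int\eta_{r_k}\,\omega\,v\cdot n^\bot\dx+O(d_k),\\
U_k^\bot\cdot U_{k+1}&=\int\eta_{r_k}\,\omega\,v^\bot\cdot n^\bot\dx+O(d_k).
\end{align*}
Test the first equation in \eqref{Mean} with $\eta_{r_k}n$ and with $\eta_{r_k}n^\bot$, and use \eqref{MeanDiff}. The two integrals above are then seen to equal $\mean{\Phi}_{r_{k+1}}-\mean{\Phi}_{r_k}$ and $0$, respectively, up to errors bounded by $C(d_k^{1/2}+\phi_k)/r_k\leq CmE_k$. It follows that
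\begin{align*}
\tfrac12\abs{U_{k+1}}^2-\tfrac12\abs{U_k}^2&=\mean{\Phi}_{r_{k+1}}-\mean{\Phi}_{r_k}+O(d_k+mE_k),\\
m^2\abs{e_{k+1}-e_k}&\leq C(d_k+mE_k).
\end{align*}
Summing and employing \eqref{Transport}, we find $\big|\abs{U_K}-\abs{U_0}\big|+m\abs{e_K-e_0}\leq C\Theta$. This proves \eqref{Sharp}.
\end{proof}

\begin{lem}\label{OscLem}
Let $u$ be a smooth solution to \eqref{NS}--\eqref{Dir} in $B^R\times\T$, and let $\beta\in[0,1)$. If $\norm{u}_{L^4(B_1(x_0)\times\T)}\leq C\abs{x_0}^\beta$ for large $\abs{x_0}$, then there is a $c>0$ such that
\begin{align*}
Y(r):=\int_{B^r\times\T}\abs{\nabla\tu}^2\leq C\exp\big(-c\,r^{1-\beta}\big).
\end{align*}
\end{lem}

\begin{proof}
For large $r$ and $s>r+1$, let $\kappa=\kappa(x)\in[0,1]$ equal one for $r+1\leq\abs{x}\leq s$ and zero outside $r<\abs{x}<s+1$, with uniformly bounded derivatives. Let $Z$ be the primitive of $\tu'$ in $z$ with mean zero. Its $H^1$ norm on any set $S\times\T$ is controlled by that of $\tu$. The field
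\begin{align*}
\varphi:=\kappa\tu-(0,0,\nabla\kappa\cdot Z)
\end{align*}
is solenoidal and satisfies $\proj\varphi=0$. Testing \eqref{NS} with it gives
\begin{align*}
\int\nabla\tu:\nabla\varphi+(u\cdot\nabla\tu+\tu\cdot\nabla\proj u)\cdot\varphi=0.
\end{align*}
Here $\int\kappa(u\cdot\nabla\tu)\cdot\tu=-\frac12\int\abs{\tu}^2u\cdot\nabla\kappa$. By \eqref{OscSob},
\begin{align*}
\Big|\int\kappa(\tu\cdot\nabla\proj u)\cdot\tu\Big|\leq C\norm{\nabla u}_{L^2(B^r\times\T)}Y(r)\leq\tfrac12Y(r).
\end{align*}
Apart from this term and $\int\kappa\abs{\nabla\tu}^2$, all terms contain a derivative of $\kappa$ and are supported in two rings of width one. We divide the rings into cells of unit size and apply H\"older's inequality and \eqref{OscSob} on each cell. The result is
\begin{align*}
Y(r+1)-Y(s)\leq\tfrac12Y(r)+Cr^\beta\big(Y(r)-Y(r+1)\big)+Cs^\beta\big(Y(s)-Y(s+1)\big).
\end{align*}
As $\sum s^{-\beta}=\infty$, the last term tends to zero along a sequence of integers $s$. Rearranging, we obtain $Y(r+1)\leq(1-cr^{-\beta})Y(r)$. Iteration gives the claim.
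\end{proof}

\begin{lem}\label{ScalarLem}
Let $v$, $w$ and $g$ be smooth on $\overline{B^R}$, $R>0$, with $\Div v=0$ and $v\cdot\nabla w=\Delta w+g$. If $\nabla w\in L^2(B^R)$ and $\abs{x}^3g\in L^{6/5}(B^R)$, then $w$ converges uniformly to a finite limit at infinity.
\end{lem}

\begin{proof}
If $h$ vanishes on $B_R(0)$, its mean over the $j$-th dyadic annulus is $O(j\norm{\nabla h}_2)$. The Sobolev-Poincar\'e inequality on these annuli thus gives $\norm{\abs{x}^{-1}h}_{18}\leq C\norm{\nabla h}_2$.

Let $S\subset B^R$ be an annulus about the origin, possibly unbounded, with $w\leq t_0$ on $\partial S$. Put $h_t:=(w-t)_+$ in $S$ and $h_t:=0$ elsewhere. Suppose that
\begin{align}\label{Level}
\forall t\geq t_0:\quad \norm{\nabla h_t}_2^2\leq\int\abs{g}h_t\dx.
\end{align}
Let $\gamma_S:=\norm{\abs{x}^3g}_{L^{6/5}(S)}$ and $\mu(t):=\int_{\{h_t>0\}}\abs{x}^{-18}\dx$. By H\"older's inequality, the right-hand side of \eqref{Level} is at most $\gamma_S\norm{\abs{x}^{-1}h_t}_{18}\,\mu(t)^{1/9}$. Hence, for $s>t\geq t_0$,
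\begin{align*}
(s-t)\mu(s)^{1/18}\leq\norm{\abs{x}^{-1}h_t}_{18}\leq C\gamma_S\,\mu(t)^{1/9}.
\end{align*}
By (F4), $w\leq t_0+C\gamma_S$ in $S$, with $C$ depending only on $R$. If $S$ is bounded, \eqref{Level} follows by testing the equation with $h_t$. The same applies to $-w$.

Since $\nabla w\in L^2$, there are radii $\rho_j\uparrow\infty$ such that the oscillation of $w$ on $\abs{x}=\rho_j$ tends to zero. After passing to a subsequence, the values on these circles converge to some $\ell\in[-\infty,\infty]$. The bounds above, applied between consecutive circles, show $w\to\ell$ uniformly.

Suppose $\ell=\infty$. Take $S=B^R$ and $t\geq t_0:=\max_{\partial S}w$. For $M,l>0$ put
\begin{align*}
H(s):=\min\{(s-t)_+,M\}\,\min\{1,(2-s/l)_+\}.
\end{align*}
Then $H(w)$ has bounded support and vanishes on $\partial S$. Let $Q$ be the outward flux of $v$ through circles about the origin. Testing with $H(w)$ gives
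\begin{align*}
\int_SH'(w)\abs{\nabla w}^2\dx+Q\int_\R H(s)\,\mathrm{d}s=\int_Sg\,H(w)\dx.
\end{align*}
As $l\to\infty$, the first and last integrals converge, because $g\in L^1$, whereas $\int H\to\infty$. Thus $Q=0$. Letting $l\to\infty$ and then $M\to\infty$, we obtain \eqref{Level}. So $w$ is bounded above, a contradiction. The case $\ell=-\infty$ is excluded in the same way.
\end{proof}

\begin{lem}\label{WakeLem}
Let $v$ be smooth and solenoidal in $B^R$ with $v_1\geq c>0$. Let $h\in C^\infty(\R^2)$ be supported in $B^R$ and tend to zero at infinity. If $g:=v\cdot\nabla h-\Delta h\in L^1(\R^2)$, then $h\in L^q(\R^2)$ for all $q>3$.
\end{lem}

\begin{proof}
It suffices to consider $h_+$. Let $0<t\leq1$. The function $(h-t)_+$ has compact support in $B^R$, and Kato's inequality gives $(v\cdot\nabla-\Delta)(h-t)_+\leq\abs{g}$. For $s\in\R$ we test this with
\begin{align*}
\rho(x_1):=\int_{x_1}^\infty\e^{-c\abs{\sigma-s}/2}\,\mathrm{d}\sigma.
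\end{align*}
Since $-v_1\rho'-\rho''\geq\frac c2\abs{\rho'}$ and $0\leq\rho\leq4/c$, we find, on letting $t\to0$,
\begin{align}\label{Strip}
M:=\sup_{s\in\R}\int_{\{s<x_1<s+1\}}h_+\dx<\infty.
\end{align}
Testing the equation with $h_t:=\min\{(h-t)_+,t\}$ gives $\norm{\nabla h_t}_2^2\leq t\norm{g}_1$.

Tile the plane by rectangles of width $1$ and height $(2M+1)/t$. By \eqref{Strip}, $h_t$ vanishes on at least half of each rectangle. Poincar\'e's inequality on the rectangles therefore yields
\begin{align*}
t^2\,\abs{\{h>2t\}}\leq\norm{h_t}_2^2\leq Ct^{-2}\norm{\nabla h_t}_2^2\leq Ct^{-1}.
\end{align*}
Thus $\abs{\{h>2t\}}\leq Ct^{-3}$. As $h$ is bounded, the claim follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Amick}
C.~J. Amick.
\newblock On Leray's problem of steady Navier-Stokes flow past a body in the plane.
\newblock {\em Acta Math.}, 161:71--130, 1988.

\bibitem{BGWX}
J.~Bang, C.~Gui, Y.~Wang, and C.~Xie.
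\newblock Liouville-type theorems for steady solutions to the Navier-Stokes system in a slab.
\newblock {\em J. Fluid Mech.}, 1005:A6, 2025.

\bibitem{BG}
L.~Boccardo and T.~Gallou\"et.
\newblock Non-linear elliptic and parabolic equations involving measure data.
\newblock {\em J. Funct. Anal.}, 87:149--169, 1989.

\bibitem{CPZZ}
B.~Carrillo, X.~Pan, Q.~S. Zhang, and N.~Zhao.
\newblock Decay and vanishing of some D-solutions of the Navier-Stokes equations.
\newblock {\em Arch. Ration. Mech. Anal.}, 237:1383--1419, 2020.

\bibitem{FS}
R.~Finn and D.~R. Smith.
\newblock On the stationary solutions of the Navier-Stokes equations in two dimensions.
\newblock {\em Arch. Ration. Mech. Anal.}, 25:26--39, 1967.

\bibitem{Galdi}
G.~P. Galdi.
\newblock {\em An introduction to the mathematical theory of the Navier-Stokes equations. Steady-state problems}, second edition.
\newblock Springer, New York, 2011.

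\bibitem{GW}
D.~Gilbarg and H.~F. Weinberger.
\newblock Asymptotic properties of steady plane solutions of the Navier-Stokes equations with bounded Dirichlet integral.
\newblock {\em Ann. Scuola Norm. Sup. Pisa (4)}, 5:381--404, 1978.

\bibitem{GKR}
J.~Guillod, M.~Korobkov, and X.~Ren.
\newblock Existence and uniqueness for plane stationary Navier-Stokes equations with compactly supported force.
\newblock {\em Comm. Math. Phys.}, 397:729--762, 2023.

\bibitem{KPR19}
M.~Korobkov, K.~Pileckas, and R.~Russo.
\newblock On convergence of arbitrary D-solution of steady Navier-Stokes system in 2D exterior domains.
\newblock {\em Arch. Ration. Mech. Anal.}, 233:385--407, 2019.

\bibitem{KPR20}
M.~Korobkov, K.~Pileckas, and R.~Russo.
\newblock On the steady Navier-Stokes equations in 2D exterior domains.
\newblock {\em J. Differential Equations}, 269:1796--1828, 2020.

\bibitem{KR}
M.~Korobkov and X.~Ren.
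\newblock Leray's plane stationary solutions have the prescribed limit at infinity in the case of small Reynolds numbers.
\newblock {\em J. Math. Pures Appl.}, 158:71--89, 2022.

\bibitem{KTW}
H.~Kozono, Y.~Terasawa, and Y.~Wakasugi.
\newblock Asymptotic behavior and Liouville-type theorems for axisymmetric stationary Navier-Stokes equations outside of an infinite cylinder with a periodic boundary condition.
\newblock {\em J. Differential Equations}, 365, 2023.

\bibitem{Kyed}
M.~Kyed.
\newblock A fundamental solution to the time-periodic Stokes equations.
\newblock {\em J. Math. Anal. Appl.}, 437:708--719, 2016.

\bibitem{LS}
O.~A. Ladyzhenskaya and V.~A. Solonnikov.
\newblock Determination of solutions of boundary value problems for stationary Stokes and Navier-Stokes equations having an unbounded Dirichlet integral.
\newblock {\em Zap. Nauchn. Sem. LOMI}, 96:117--160, 1980.

\bibitem{Leray}
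J.~Leray.
\newblock \'Etude de diverses \'equations int\'egrales non lin\'eaires et de quelques probl\`emes que pose l'hydrodynamique.
\newblock {\em J. Math. Pures Appl.}, 12:1--82, 1933.

\bibitem{Sazonov}
L.~I. Sazonov.
\newblock Asymptotic behavior of the solution to the two-dimensional stationary problem of flow past a body far from it.
\newblock {\em Math. Notes}, 65:202--207, 1999.

\bibitem{Stampacchia}
G.~Stampacchia.
\newblock Le probl\`eme de Dirichlet pour les \'equations elliptiques du second ordre \`a coefficients discontinus.
\newblock {\em Ann. Inst. Fourier}, 15:189--257, 1965.

\bibitem{Wente}
H.~C. Wente.
\newblock An existence theorem for surfaces of constant mean curvature.
\newblock {\em J. Math. Anal. Appl.}, 26:318--344, 1969.

\end{thebibliography}

\end{document}
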